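\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Fredholm determinant formula\\[1mm]
for point-interacting Brownian motions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.} We consider Brownian motions with oblique reflections, started from a Poisson process on the half-line. Sasamoto and Spohn expressed the $\tau$-deformed generating function of the number of particles below a given level as a Fredholm determinant. We give a short, self-contained proof of their theorem, including the bound on the kernel. The dynamics enters through one application of It\^o's formula to an explicit bounded function. No dual process, transition probability, or nested contour integral is needed.

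\section{Asymmetric collisions and their generating function}\label{sec1}

Ever since Johansson's work on the totally asymmetric exclusion process \cite{J00}, Fredholm determinants have been the main tool for placing a particle system in the Kardar-Parisi-Zhang universality class. For Brownian motions with one-sided collisions they come from an underlying determinantal structure, see \cite{WFS17}. For partially asymmetric collisions other methods are required, and the determinant was found by Sasamoto and Spohn \cite{SS15}. Our purpose is to derive it in a more elementary way.

The model consists of $m$ particles, $y_1(t)\leq \dots\leq y_m(t)$, which move according to
\begin{equation}\label{sde}
y_j(t)=y_j+B_j(t)-p\Lambda^{(j,j+1)}(t)+q\Lambda^{(j-1,j)}(t)\,,\quad j=1,\dots,m\,.
\end{equation}
The $B_j$ are independent standard Brownian motions and $\Lambda^{(0,1)}=\Lambda^{(m,m+1)}=0$. For $1\le j<m$ the local time $\Lambda^{(j,j+1)}$ is continuous, adapted, nondecreasing, starts at $0$, and increases only when $y_j(t)=y_{j+1}(t)$. For every ordered initial configuration there is a unique strong solution \cite{KPS16}. Throughout,
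\[
0<p<q\,,\quad p+q=1\,,\quad \tau=p/q\,,\quad \gamma=q-p=\frac{1-\tau}{1+\tau}\,.
\]
Let $N(u,t)$ be the number of particles in $(-\infty,u]$ at time $t$, and write $(\zeta;\tau)_n=\prod_{j=0}^{n-1}(1-\zeta\tau^j)$ for $0\le n\le\infty$. If the particles start from a Poisson process of density one on the positive half-line, then the main result of \cite{SS15} states that
\begin{equation}\label{main0}
\E\Big(\frac{1}{(\zeta\tau^{N(u,t/\gamma)};\tau)_\infty}\Big)=\det(1+K_\zeta)\,,\quad \zeta\in\mathbb{C}\setminus[0,\infty)\,,
\end{equation}
with $K_\zeta$ an explicit Mellin-Barnes integral. The complete statement is Theorem \ref{thmain} below.

The only proof of (\ref{main0}) known to us is the original one, which follows the scheme of \cite{BCS14}. It rests on a self-duality. This is proved from a Bethe ansatz formula for the transition probability, or alternatively from the duality of the asymmetric simple exclusion process (ASEP) and a diffusion limit. The dual equation is then solved by nested contour integrals. Finally the contours are unnested, and the resulting strings of residues are resummed with the help of \cite{BC14,BCF14}.

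None of these steps will be used. We study instead the product $(\zeta;\tau)_N$. Its $k$-th coefficient is a weighted sum over subsets of $k$ particles. In Section \ref{sec2} we write down a bounded martingale with this sum as terminal value, for an arbitrary initial configuration. In Section \ref{sec3} its initial value is averaged over the Poisson process, which yields a Fredholm determinant on the line $\Re w=\delta$. The determinant in (\ref{main0}) lives on the line $\Re w=-\delta$. In Section \ref{sec4} we regard the two lines as the boundary of one strip, and the two determinants are then related by Cauchy's integral formula.

The closest earlier work is that of Tracy and Widom on the ASEP with step Bernoulli initial data \cite{TW09b}, from which we take the plan of Section \ref{sec3}. Lemma \ref{lesym} is a degenerate form of their combinatorial identity and is proved by the same induction. The use of Cauchy's determinant goes back to \cite{TW08b}. Their starting point is Theorem 5.2 of \cite{TW08a}, which is derived from the full transition probability. Proposition \ref{promart} is a Brownian counterpart of that theorem, and its direct proof is our main simplification. The weighted sum over subsets is the analogue of Sch\"utz's observable for the ASEP \cite{S97}, see also \cite{IS11,BCS14}. The integral (\ref{psi}) occurs in \cite{SS15}, Section 6, as the distribution function of the rightmost particle, but we borrow only the expression. Checking a candidate solution by It\^o's formula is done as in \cite{W07,SS15}. The idea of splitting off an operator with determinant $(\zeta;\tau)_\infty$ is from \cite{TW09a}, Section II. By working on the strip we avoid the deformation lemmas used there. The Mellin-Barnes summation at the very end is the usual one \cite{BC14,BCF14,SS15}.

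\section{A martingale for subsets of particles}\label{sec2}

Let $\Gamma_a=\{a+\ii\varphi,\ \varphi\in\mathbb{R}\}$, oriented upwards. Each complex integration carries a factor $1/2\pi\ii$. For $v\in\mathbb{R}^k$, $t>0$, and $a>0$ we define
\begin{equation}\label{psi}
\psi_k(v,t)=\int_{(\Gamma_a)^k}\dd z_1\cdots\dd z_k\prod_{1\le i<j\le k}\frac{z_j-z_i}{z_j-\tau z_i}\,\prod_{j=1}^k\frac{1}{z_j}\,\ee^{v_jz_j+\frac12tz_j^2}\,,
\end{equation}
and $\psi_0=1$. The denominators are bounded away from zero and the integrand has Gaussian decay. Hence $\psi_k$ is smooth on all of $\mathbb{R}^k\times(0,\infty)$. It does not depend on $a$, since for $\tau a'<a<a'$ the lines can be moved from $\Gamma_a$ to $\Gamma_{a'}$, one at a time, without meeting a pole. We write $\theta$ for the indicator function of $(0,\infty)$.

\begin{lemma}\label{lepsi}
One has
\begin{equation}\label{pde}
\partial_t\psi_k=\tfrac12\Delta_v\psi_k\,,\qquad(\tau\partial_j-\partial_{j+1})\psi_k\big|_{v_j=v_{j+1}}=0\,,\quad 1\le j<k\,.
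\end{equation}
There is a constant $C_k$, depending only on $k$ and $\tau$, such that for $v_1\geq\dots\geq v_k$
\begin{equation}\label{init}
\Big|\psi_k(v,t)-\prod_{j=1}^k\theta(v_j)\Big|\leq C_k\sum_{j=1}^k\ee^{-|v_j|/\sqrt t}\,.
\end{equation}
\end{lemma}
\begin{proof}
The heat equation holds for the integrand. The operator $\partial_{j+1}-\tau\partial_j$ cancels the denominator $z_{j+1}-\tau z_j$. If $v_j=v_{j+1}$, what remains is antisymmetric in $z_j,z_{j+1}$ and integrates to zero.

Since $\psi_k(v,t)=\psi_k(v/\sqrt t,1)$, it suffices to prove (\ref{init}) for $t=1$, and we take $a=1$. If $v_1\leq0$, then all $v_j\le0$ and $|\psi_k|\leq C\ee^{v_1+\dots+v_k}\leq C\ee^{-|v_1|}$. If $v_1>0$, we move the $z_1$ contour to $\Gamma_{-k}$. The poles $z_1=z_j/\tau$ lie to the right of $\Gamma_1$, so only $z_1=0$ is crossed. Its residue is $\psi_{k-1}(v_2,\dots,v_k,1)$. The shifted integral is bounded by $C\ee^{-kv_1+v_2+\dots+v_k}\leq C\ee^{-v_1}$. In both cases
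\[
\big|\psi_k(v,1)-\theta(v_1)\psi_{k-1}(v_2,\dots,v_k,1)\big|\leq C\ee^{-|v_1|}\,,
\]
and (\ref{init}) follows by induction on $k$.
\end{proof}

For a set $I=\{i_1<\dots<i_k\}$ of positive integers let $\|I\|=\sum_{j}(i_j-1)$ and $u-y_I=(u-y_{i_1},\dots,u-y_{i_k})$. Multiplying out the product gives, for $0\le n\le\infty$,
\begin{equation}\label{bk}
(\zeta;\tau)_n=\sum_{k\geq0}(-\zeta)^kb_k(n)\,,\qquad b_k(n)=\sum_{I\subset[1,n],\,|I|=k}\tau^{\|I\|}\,.
\end{equation}

\begin{pro}\label{promart}
Let $y(t)$ solve (\ref{sde}) with initial configuration $y_1\le\dots\le y_m$. Then, for $k\ge1$, $u\in\mathbb{R}$, and $t>0$,
\begin{equation}\label{mart}
\E_y\big(b_k(N(u,t))\big)=\sum_{I\subset[1,m],\,|I|=k}\tau^{\|I\|}\,\psi_k(u-y_I,t)\,.
\end{equation}
\end{pro}
\begin{proof}
We denote the right side by $\Phi(y,t)$. It is smooth on $\mathbb{R}^m\times(0,\infty)$ and solves $\partial_t\Phi=\frac12\Delta_y\Phi$. By (\ref{init}) it is bounded on ordered configurations, uniformly in $t$.\medskip\\
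\textit{(i) collisions.} We claim that $(\tau\partial_i-\partial_{i+1})\Phi=0$ whenever $y_i=y_{i+1}$. A set $I$ containing neither $i$ nor $i+1$ does not contribute. By (\ref{pde}), neither does a set containing both. The other sets come in pairs, $I=J\cup\{i\}$ and $I'=J\cup\{i+1\}$. For such a pair $\tau^{\|I'\|}=\tau\cdot\tau^{\|I\|}$, and $\partial_i\psi_k(u-y_I,t)=\partial_{i+1}\psi_k(u-y_{I'},t)$ at $y_i=y_{i+1}$, the derivatives referring to $y$. So the two contributions cancel.\medskip\\
\textit{(ii) martingale property.} Set $M(s)=\Phi(y(s),t-s)$ for $0\le s<t$. By It\^o's formula and the heat equation,
\[
\dd M(s)=\sum_{i=1}^m\partial_i\Phi\,\dd B_i(s)-q\sum_{i=1}^{m-1}(\tau\partial_i-\partial_{i+1})\Phi\,\dd\Lambda^{(i,i+1)}(s)\,.
\]
The second sum vanishes by (i). Thus $M$ is a bounded local martingale and $\E_y(M(s))=\Phi(y,t)$ for all $s<t$.\medskip\\
\textit{(iii) terminal value.} Suppose first that $u$ is not an atom of the law of any $y_i(t)$. By (\ref{init}) and path continuity, almost surely,
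\[
\lim_{s\uparrow t}M(s)=\sum_{I\subset[1,m],\,|I|=k}\tau^{\|I\|}\prod_{i\in I}\theta(u-y_i(t))=b_k(N(u,t))\,,
\]
because the particles to the left of $u$ are those with labels $1,\dots,N(u,t)$. Bounded convergence gives (\ref{mart}). Only countably many $u$ have been excluded and both sides of (\ref{mart}) are right-continuous in $u$. Hence (\ref{mart}) holds for all $u$.
\end{proof}

\section{Poisson average, a determinant on the right line}\label{sec3}

Let now $0<y_1<y_2<\dots$ be a Poisson process of density one. As in \cite{SS15}, the infinite system is understood as a limit. We run (\ref{sde}) with the particles initially in $[0,L]$, denote the particle count by $N_L(u,t)$, and define $N(u,t)$ as its limit in distribution for $L\to\infty$. The limit is taken in the compact space $\{0,1,\dots,\infty\}$, with $\tau^\infty=0$. Its existence is part of Theorem \ref{thright}. Appendix \ref{appA} identifies it with the particle count of the infinite dynamics.

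From here on $u\in\mathbb{R}$, $t>0$, and $0<\delta<1$ are fixed, and
\begin{equation}\label{fg}
g(w)=\frac{\ee^{uw+\frac12tw^2}}{(-w;\tau)_\infty}\,,\qquad
f(w)=\frac{g(w)}{g(\tau w)}=\frac{\ee^{(1-\tau)uw+\frac12(1-\tau^2)tw^2}}{1+w}\,.
\end{equation}
All our kernels live on a union $X$ of one or two oriented vertical lines and obey a Gaussian bound, $|A(w,w')|\le C\ee^{-c|w|^2}$ with $c>0$. The Fredholm determinant is the series
\begin{equation}\label{fred}
\det(1+A)_X=\sum_{k\ge0}\frac1{k!}\int_{X^k}\dd w_1\cdots\dd w_k\,\det\big(A(w_i,w_j)\big)_{i,j=1}^k\,.
\end{equation}
By Hadamard's inequality it converges, uniformly over all kernels with the same $C,c$.

We need one algebraic identity. Let $[n]=(1-\tau^n)/(1-\tau)$ and
\[
U_k(w_1,\dots,w_k)=\prod_{1\le i<j\le k}\frac{w_i-\tau w_j}{w_i-w_j}\,\prod_{j=1}^k\frac1{w_j+\dots+w_k+[k-j+1]}\,.
\]

\begin{lemma}\label{lesym}
As rational functions,
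\begin{equation}\label{sym}
\sum_{\sigma\in S_k}U_k(w_{\sigma(1)},\dots,w_{\sigma(k)})=\prod_{j=1}^k\frac1{1+w_j}\,.
\end{equation}
\end{lemma}
\begin{proof}
The case $k=1$ is clear. For $k>1$ we first sum over the permutations with $\sigma(1)=\ell$, using (\ref{sym}) for $k-1$. The claim then reduces to
\begin{equation}\label{res}
\sum_{\ell=1}^k(1+w_\ell)\prod_{j\neq\ell}\frac{w_\ell-\tau w_j}{w_\ell-w_j}=w_1+\dots+w_k+[k]\,.
\end{equation}
The left side is the sum of the residues at $w_1,\dots,w_k$ of
\[
\frac{1+w}{(1-\tau)w}\prod_{j=1}^k\frac{w-\tau w_j}{w-w_j}\,.
\]
The only other pole is $w=0$, with residue $\tau^k/(1-\tau)$. The sum of all residues is the coefficient of $1/w$ at infinity, which equals $w_1+\dots+w_k+1/(1-\tau)$. This proves (\ref{res}).
\end{proof}

\begin{theorem}\label{thright}
The limit $N(u,t/\gamma)$ exists and, for all $\zeta\in\mathbb{C}$,
\begin{equation}\label{right}
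\E\big((\zeta;\tau)_{N(u,t/\gamma)}\big)=\det(1-\zeta D)_{\Gamma_\delta}\,,\qquad D(w,w')=\frac{f(w)}{w'-\tau w}\,.
\end{equation}
\end{theorem}
\begin{proof}
\textit{(i) the limit $L\to\infty$.} We average (\ref{mart}) over the Poisson points in $[0,L]$. Since $\psi_k$ is bounded on ordered configurations and $b_k(\infty)<\infty$, dominated convergence yields
\begin{equation}\label{beta}
\lim_{L\to\infty}\E\big(b_k(N_L(u,t/\gamma))\big)=\sum_{|I|=k}\tau^{\|I\|}\,\E\big(\psi_k(u-y_I,t/\gamma)\big)=:\beta_k\,,
\end{equation}
where $I$ runs over all sets of $k$ positive integers. By the $\tau$-binomial theorem,
\[
b_k(n)=\tau^{k(k-1)/2}\prod_{j=1}^k\frac{1-\tau^{n-j+1}}{1-\tau^j}\,,
\]
a polynomial of degree exactly $k$ in $\tau^n$. So all moments of $\tau^{N_L}\in[0,1]$ converge. Therefore $N_L$ converges in distribution and $\E(b_k(N))=\beta_k$. Since $\sum_k|\zeta|^kb_k(n)\le(-|\zeta|;\tau)_\infty$, the left side of (\ref{right}) equals $\sum_k(-\zeta)^k\beta_k$, with $\beta_0=1$.\medskip\\
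\textit{(ii) summation over $I$.} We insert (\ref{psi}) in (\ref{beta}). As $|\ee^{-z_jy_i}|\le1$, the sum and the expectation may be taken inside the integral. Set $n_j=i_j-i_{j-1}$ with $i_0=0$, so that $\|I\|=-k+\sum_j(k-j+1)n_j$. With $y_0=0$, the increments $y_{i_j}-y_{i_{j-1}}$ are independent, and the $j$-th one is a sum of $n_j$ independent exponential variables of mean one. Hence
\begin{align*}
\sum_{|I|=k}\tau^{\|I\|}\,\E\Big(\prod_{j=1}^k\ee^{-z_jy_{i_j}}\Big)
&=\tau^{-k}\prod_{j=1}^k\sum_{n_j\ge1}\Big(\frac{\tau^{k-j+1}}{1+z_j+\dots+z_k}\Big)^{n_j}\\
&=\tau^{k(k-1)/2}\prod_{j=1}^k\frac1{z_j+\dots+z_k+1-\tau^{k-j+1}}\,.
\end{align*}
\textit{(iii) symmetrization.} We choose $a=(1-\tau)\delta$ and substitute $z_j=(1-\tau)w_j$. Since $(1-\tau)^2/\gamma=1-\tau^2$, the factor $\exp(uz_j+\frac12\gamma^{-1}tz_j^2)$ becomes $(1+w_j)f(w_j)$. Cauchy's determinant reads
\[
\det\Big(\frac1{w_j-\tau w_i}\Big)_{i,j=1}^k=\frac{\tau^{k(k-1)/2}}{(1-\tau)^k\,w_1\cdots w_k}\prod_{i<j}\frac{w_j-w_i}{w_j-\tau w_i}\cdot\frac{w_i-w_j}{w_i-\tau w_j}\,,
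\]
and so
\[
\beta_k=\int_{(\Gamma_\delta)^k}\dd w_1\cdots\dd w_k\,\det\Big(\frac1{w_j-\tau w_i}\Big)_{i,j=1}^k\,U_k(w_1,\dots,w_k)\prod_{j=1}^k(1+w_j)f(w_j)\,.
\]
Except for $U_k$, the integrand is symmetric. Averaging over the $k!$ relabelings of the variables and using Lemma \ref{lesym}, one obtains
\begin{equation}\label{betadet}
\beta_k=\frac1{k!}\int_{(\Gamma_\delta)^k}\dd w_1\cdots\dd w_k\,\det\big(D(w_i,w_j)\big)_{i,j=1}^k\,.
\end{equation}
By (i) and (\ref{fred}) this is the assertion.
\end{proof}

\section{From the right line to the left line}\label{sec4}

We use two classical properties of the series (\ref{fred}),
\begin{align}
\det\big((1+A)(1+A')\big)_X&=\det(1+A)_X\,\det(1+A')_X\,,\label{mult}\\
\det(1-\zeta A)_X&=\exp\Big(-\sum_{n\ge1}\frac{\zeta^n}n\,\mathrm{tr}\,A^n\Big)\quad\text{for small }|\zeta|\,.\label{trlog}
\end{align}
Here kernels are composed by integration over $X$ and $\mathrm{tr}\,A=\int_X\dd w\,A(w,w)$. Both hold for bounded kernels with respect to a finite complex measure, see \cite{F03} and, for (\ref{mult}) in this generality, \cite{AGZ10}, Section 3.4. Our kernels are of this type once the Gaussian factor is absorbed into the measure.

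A single estimate on $g$ will suffice. The function $1/g$ is entire, $g$ is analytic for $\Re w>-1$, and
\begin{equation}\label{gauss}
\Big|\frac{g(w)}{g(v)}\Big|\le C\ee^{-\frac14(1-\tau)t|w|^2}\qquad\text{for }\ |\Re w|\le\delta\,,\ \ |v|\le\sqrt\tau\,|w|\,.
\end{equation}
Indeed, $|1+\tau^jw|\ge1-\tau^j\delta$ and $\Re (w^2)\le2\delta^2-|w|^2$, so that $|g(w)|\le C\exp(-\frac12t|w|^2)$. Furthermore $|(-v;\tau)_\infty|\le\exp(|v|/(1-\tau))$, so that $|1/g(v)|\le\exp(\frac12\tau t|w|^2+C|w|)$.

\begin{pro}\label{proleft}
For $|\zeta|<1$,
\begin{equation}\label{left}
\E\Big(\frac1{(\zeta\tau^{N(u,t/\gamma)};\tau)_\infty}\Big)=\det(1+K)_{\Gamma_{-\delta}}\,,\qquad
K(w,w')=\sum_{n\ge1}\zeta^n\,\frac{g(w)}{g(\tau^nw)}\,\frac1{\tau^nw-w'}\,.
\end{equation}
\end{pro}
\begin{proof}
Let $X$ be the positively oriented boundary of the strip $|\Re w|\le\delta$. It consists of $\Gamma_\delta$ and of $\Gamma_{-\delta}$ run downwards. For $n\ge1$, $w$ in the strip, and $w'\in X$ we set
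\[
D_n(w,w')=\frac{g(w)}{g(\tau^nw)}\,\frac1{w'-\tau^nw}\,.
\]
Since $|w'-\tau^nw|\ge(1-\tau)\delta$, this kernel is analytic in $w$, and by (\ref{gauss}) it has a Gaussian bound uniformly in $n$. Cauchy's integral formula gives
\[
(D_1D_n)(w,w')=f(w)\int_X\dd v\,\frac{D_n(v,w')}{v-\tau w}=f(w)D_n(\tau w,w')=D_{n+1}(w,w')
\]
and
\[
\mathrm{tr}\,D_n=\int_X\dd w\,\frac{g(w)}{g(\tau^nw)}\,\frac1{(1-\tau^n)w}=\frac1{1-\tau^n}\,.
\]
Thus $D_n=(D_1)^n$, and (\ref{trlog}) implies
\begin{equation}\label{whole}
\det(1-\zeta D_1)_X=\exp\Big(-\sum_{j\ge0}\sum_{n\ge1}\frac{(\zeta\tau^j)^n}n\Big)=(\zeta;\tau)_\infty
\end{equation}
for small $|\zeta|$. The outer expressions are entire, hence equal for all $\zeta$.

Let $\chi_\pm$ denote multiplication by the indicator function of $\Gamma_{\pm\delta}$, so that $\chi_++\chi_-=1$ on $X$. The kernel $K=-\sum_{n\ge1}\zeta^nD_n$ satisfies $(1-\zeta D_1)K=-\zeta D_1$. Therefore
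\[
1-\zeta D_1\chi_+=(1-\zeta D_1)(1-K\chi_-)\,.
\]
We take determinants over $X$. The factor $\chi_\pm$ restricts all integrations in (\ref{fred}) to one line, and reversing the orientation of the left line changes $-K$ into $K$. By (\ref{mult}) and (\ref{whole}),
\[
\det(1-\zeta D)_{\Gamma_\delta}=(\zeta;\tau)_\infty\det(1+K)_{\Gamma_{-\delta}}\,.
\]
Since $(\zeta;\tau)_N=(\zeta;\tau)_\infty/(\zeta\tau^N;\tau)_\infty$, the claim follows from Theorem \ref{thright}.
\end{proof}

It remains to continue $K$ analytically in $\zeta$. For $R\ge\frac12$ and $d>0$ consider the polygonal path through
\[
R-\ii\infty\,,\quad R-\ii d\,,\quad\tfrac12-\ii d\,,\quad\tfrac12+\ii d\,,\quad R+\ii d\,,\quad R+\ii\infty\,,
\]
and let $\Omega$ be the closed region to its right. We call the path \textit{admissible} for $w\in\Gamma_{-\delta}$ if
\begin{equation}\label{adm}
\inf_{s\in\Omega}\Re(\tau^sw)>-\delta\,.
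\end{equation}
This condition keeps $\tau^sw$ away from $\Gamma_{-\delta}$. The contour of \cite{SS15} is such a path, with $R$ of order $\log|w|$ and $d$ a small multiple of $1/|w|$ for large $|w|$. The following is Theorem 4.2 of \cite{SS15}, where $g$ is written as $\tilde g$ and $\Gamma_{-\delta}$ as $\mathcal{C}_0$.

\begin{theorem}\label{thmain}
Let $0<\tau<1$, $u\in\mathbb{R}$, $t>0$, $0<\delta<1$, and $\zeta\in\mathbb{C}\setminus[0,\infty)$. Then
\begin{equation}\label{main}
\E\Big(\frac1{(\zeta\tau^{N(u,t/\gamma)};\tau)_\infty}\Big)=\det(1+K_\zeta)_{\Gamma_{-\delta}}
\end{equation}
with
\begin{equation}\label{MB}
K_\zeta(w,w')=\int_{\mathcal{C}_w}\dd s\,\Gamma(-s)\Gamma(1+s)(-\zeta)^s\,\frac{g(w)}{g(\tau^sw)}\,\frac1{\tau^sw-w'}\,.
\end{equation}
Here $\mathcal{C}_w$ is any path admissible for $w$. Such paths exist and the kernel does not depend on the choice. The function $K_\zeta(-\delta+\ii\varphi,-\delta+\ii\varphi')$ is smooth in $\varphi,\varphi'$, and there are $c_0,c_1>0$, locally uniform in $\zeta$, such that
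\begin{equation}\label{bound}
|K_\zeta(-\delta+\ii\varphi,-\delta+\ii\varphi')|\le c_0\,\ee^{-c_1\varphi^2}\,.
\end{equation}
\end{theorem}
\begin{proof}
\textit{(i) residues.} We write $-\zeta=|\zeta|\ee^{\ii\alpha}$ with $|\alpha|<\pi$. Since $\Gamma(-s)\Gamma(1+s)=-\pi/\sin(\pi s)$,
\begin{equation}\label{sine}
\big|\Gamma(-s)\Gamma(1+s)(-\zeta)^s\big|\le C\,\frac{|\zeta|^{\Re s}\,\ee^{-(\pi-|\alpha|)|\Im s|}}{\min(1,\mathrm{dist}(s,\mathbb{Z}))}\,.
\end{equation}
Fix $w,w'\in\Gamma_{-\delta}$ and an admissible path. On $\Omega$ one has $|\tau^s|\le\sqrt\tau$. Together with (\ref{adm}) this shows that the last two factors in (\ref{MB}) are analytic and uniformly bounded for $s\in\Omega$, also when $w,w'$ vary in small complex neighborhoods. Hence the integral converges and is analytic in $\zeta\in\mathbb{C}\setminus[0,\infty)$ and, with the path kept fixed, locally in $w,w'$.

For $|\zeta|<1$ we move the path to $\Gamma_{\ell+1/2}$ with a large integer $\ell$. By (\ref{sine}) the integral over this line tends to zero as $\ell\to\infty$. The poles $s=n\ge1$ are encircled clockwise, and there $-\pi(-\zeta)^s/\sin(\pi s)$ has residue $-\zeta^n$. Thus $K_\zeta$ equals the kernel $K$ of (\ref{left}). In particular it does not depend on the path for $|\zeta|<1$, and by analyticity this holds for all $\zeta$. A path admissible for $w$ is admissible for nearby points as well, so smoothness in $\varphi,\varphi'$ follows.\medskip\\
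\textit{(ii) choice of the path, Gaussian bound.} We take
\begin{equation}\label{Rd}
R=\frac12+\frac{\log(|w|/\delta)}{|\log\tau|}\,,\qquad d=\frac{(\tau^{-1/4}-1)\,\delta}{|w|\,|\log\tau|}\,.
\end{equation}
If $\Re s\ge R$, then $|\tau^sw|\le\sqrt\tau\,\delta$. If $\Re s\ge\frac12$ and $|\Im s|\le d$, then $|\tau^{\ii\Im s}-1|\le d\,|\log\tau|$, and therefore
\[
\Re(\tau^sw)\ge-\tau^{\Re s}\big(\delta+|w|\,d\,|\log\tau|\big)\ge-\tau^{1/4}\delta\,.
\]
So the path is admissible and $|\tau^sw-w'|\ge(1-\tau^{1/4})\delta$ on it. Its distance from the integers is at least $\min(\frac12,d)$. Hence the integral of (\ref{sine}) with respect to arc length is at most
\[
C\,(1+d^{-1})\,(1+|\zeta|)^R\,\big(R+(\pi-|\alpha|)^{-1}\big)\,.
\]
By (\ref{Rd}) this grows at most as a power of $|w|$, locally uniformly in $\zeta$. The estimate (\ref{gauss}) with $v=\tau^sw$ now gives (\ref{bound}).\medskip\\
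\textit{(iii) analytic continuation.} By (\ref{bound}) the Fredholm series of $K_\zeta$ converges locally uniformly in $\zeta$, so the right side of (\ref{main}) is analytic on $\mathbb{C}\setminus[0,\infty)$. The same is true for the left side, because $1/(\zeta x;\tau)_\infty$ is analytic in $\zeta$ on this domain and locally bounded, uniformly in $x\in[0,1]$. By (i) and Proposition \ref{proleft} the two sides agree for $|\zeta|<1$. Hence they agree everywhere.
\end{proof}

\appendix
\section{Appendix: The infinite dynamics}\label{appA}

This appendix is not needed for the proof above. Sarantsev \cite{Sa17} showed the following for $q\ge\frac12$. If the ordered initial positions tend to $\infty$ and $\sum_j\exp(-cy_j^2)<\infty$ for all $c>0$, then the solutions of (\ref{sde}), driven by the same Brownian motions, converge as $m\to\infty$ to a solution $y^\infty(t)$ of the infinite system. The convergence holds almost surely, for each particle and locally uniformly in time. The hypothesis is satisfied by the Poisson process. For these data Banerjee, Budhiraja, and Rudzis \cite{BBR25} proved that $y^\infty$ is the only solution with $\tau^j\Lambda^{(j,j+1)}(t)\to0$ as $j\to\infty$, for every $t$.

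The particle count of $y^\infty(t)$ has the law of our $N(u,t)$. Indeed, $N_L(u,t)\ge j$ means that the $j$-th particle of the truncated system exists and lies in $(-\infty,u]$. Letting $L\to\infty$ gives
\[
\mathbb{P}\big(N(u,t)\ge j\big)=\mathbb{P}\big(y_j^\infty(t)\le u\big)
\]
at every continuity point $u$ of the right side. By (\ref{betadet}) all moments of $\tau^{N(u,t)}$ are continuous in $u$, and hence so is the left side. As the right side is right-continuous, the identity holds for all $u$. Thus Theorem \ref{thmain} applies also to the infinite dynamics.

\end{document}
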